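\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,mathtools,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\harm}{\mathcal{H}}
\newcommand{\Hs}{\mathrm{H}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skw}
\DeclareMathOperator{\spn}{spn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Dive}{Div}
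\DeclareMathOperator{\devGrad}{devGrad}
\DeclareMathOperator{\symGrad}{symGrad}
\DeclareMathOperator{\symCurl}{symCurl}
\DeclareMathOperator{\Gg}{Gradgrad}
\DeclareMathOperator{\dD}{divDiv}
\DeclareMathOperator{\CC}{CurlCurl}
\renewcommand{\subset}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Mixed Order Dirac-Type Operators and a Poincar\'e Lemma]
{The Index of Mixed Order Dirac-Type Operators\\
via a Poincar\'e Lemma at the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the index theorems of Pauly and Waurick for the
Dirac-type operators of the biharmonic and elasticity complexes on bounded
strong Lipschitz domains. Linear algebra and a convolution with a kernel
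supported in a cone show that exactness for smooth fields on balls implies
exactness for Sobolev fields near every point of the closed domain. The abstract
de Rham theorem then gives the Fredholm property, the dimensions of the spaces of
Dirichlet and Neumann fields, and the index, for all complexes and all degrees at
once. Compact embeddings and Poincar\'e--Friedrichs type estimates are
consequences of the argument and are not used in it.
\end{abstract}

\maketitle

\section{Introduction}

A densely defined, closed operator $\calD$ between Hilbert spaces is Fredholm if
its range is closed and the kernels of $\calD$ and $\calD^{*}$ have finite
dimension. For a differential operator one hopes to read off the index
$\ind\calD=\dim\ker\calD-\dim\ker\calD^{*}$ from the topology of the underlying
space. Pauly and Waurick \cite{PW} achieved this for several operators of mixed
order on non-smooth domains.

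To state their main theorem, let $\Sb$ and $\Tb$ be the spaces of symmetric and
of trace free real $3\times3$ matrices. A differential operator carrying a ring
is the $L^{2}$-closure of its restriction to test fields; without a ring it has
its maximal domain. A \emph{strong Lipschitz domain} is a nonempty open set, not
necessarily connected, which near each boundary point is the strict epigraph of
a Lipschitz function in suitable orthonormal coordinates.

\begin{theorem}[{\cite[Theorems 1.1 and 7.4]{PW}}]
\label{thm:main}
Let $\om\subset\R^{3}$ be a bounded strong Lipschitz domain with $n$ connected
components and $p$ handles, and let $\R^{3}\setminus\overline{\om}$ have $m$
connected components. Then
$$\calD=\begin{pmatrix}\mathring{\Dive}&0\\ \symCurl&\mathring{\Gg}\end{pmatrix}
\colon\dom\calD\subset L^{2}(\om;\Tb)\times L^{2}(\om)
\to L^{2}(\om;\R^{3})\times L^{2}(\om;\Sb),$$
with $\dom\calD=(\dom\mathring{\Dive}\cap\dom\symCurl)\times\dom\mathring{\Gg}$,
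and its adjoint are densely defined, closed Fredholm operators, and
$$\ind\calD=-\ind\calD^{*}=4(p-m-n+1).$$
\end{theorem}

We take $p$ to be the first Betti number of $\om$. In \cite{PW}, $p$ is defined
under an additional assumption on curves and cutting surfaces.
Lemma \ref{lem:handles} shows that the two definitions agree whenever that
assumption holds. We also recover the accompanying estimate.

\begin{corollary}[{\cite[Corollary 1.2]{PW}}]
\label{cor:main}
There is $c>0$ such that every $(T,u)\in\dom\calD$ orthogonal to the
$4p$-dimensional space $\ker\calD$ satisfies
$$c\,|(T,u)|_{L^{2}}\leq|\Dive T|_{L^{2}}+|\symCurl T|_{L^{2}}+|\Gg u|_{L^{2}}.$$
\end{corollary}

By the principle of Br\"uning and Lesch \cite{BL}, the task is to compute the
cohomology of a Hilbert complex. We know of two earlier ways to do so. In
\cite{PW}, closed ranges come from the compact embeddings of Pauly and Zulehner
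\cite{PZ1,PZ2}. The dimensions are then found, after the model of Picard
\cite{Pi}, by constructing bases separately for each complex and each boundary
condition. The shorter route is due to Arnold and Hu \cite{AH}; see also
\cite{CH1,CH2} and the streamlined account by Christiansen \cite{Ch}. It starts
from the theorem of Costabel and McIntosh \cite{CM} on the Sobolev de Rham
complex, which is proved by showing that regularised Poincar\'e integrals are
pseudodifferential operators and gluing them over a cover by star-shaped sets.
That theorem is then transferred to the other complexes by the
Bernstein--Gelfand--Gelfand (BGG) construction, where one must also show that the
linking maps vanish in cohomology.

The proof below dispenses with both stages. Its point is that exactness for
\emph{smooth} fields on \emph{balls}, an exercise in vector calculus, is all one
needs to know about the operators. By linear algebra it makes each
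$\p_{i}\p_{j}$ null-homotopic. Up to a test function, the Dirac measure is a sum
of second derivatives of kernels supported in a given cone. Together these facts
yield a Poincar\'e lemma at each point of $\overline{\om}$ with full gain of
derivatives, and the textbook de Rham theorem for sheaves makes it global. The
only estimate needed for the index is the one-dimensional integral
\eqref{eq:estimate}. We use no inequality of Korn or Ne\v{c}as type, no extension
or trace theorem, and no result on the Sobolev de Rham complex of a Lipschitz
domain.

The ingredients have the following sources. Representation formulas with kernels
supported in cones go back to Sobolev and Calder\'on \cite{Cd}. Smith \cite{Sm}
combined them with an algebraic factorisation of derivatives, which is the
degree zero case of Section \ref{sec:local}. Our kernel is a truncated form of
the one used by Costabel, McIntosh and Taggart \cite{CMT} for the exterior
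derivative above a Lipschitz graph. Lemma \ref{lem:homotopy} is the usual lifting
argument for free resolutions. Calabi \cite{Ca} treated the smooth elasticity
complex as a resolution of a sheaf, see also \cite{Kh}, and sheaves were applied
to the de Rham complex on Lipschitz domains in \cite{MMM}. What we contribute is
the combination of these ideas into a direct proof of known index formulas.

Section \ref{sec:overview} contains the general statements.
Section \ref{sec:abstract} reduces the index to cohomology, and
Section \ref{sec:complexes} treats the particular complexes. After recalling some
topology in Section \ref{sec:top}, we prove the Poincar\'e lemma in
Section \ref{sec:local} and compute the cohomology in Section \ref{sec:global}.

\section{An Overview of the Setting and the Results}
\label{sec:overview}

From now on $\om\subset\R^{3}$ is a bounded strong Lipschitz domain with Betti
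numbers $\beta_{k}$, and $n,m,p$ are as above. All spaces are real;
complexification changes none of the results. Let $E,F$ be finite-dimensional
Euclidean spaces. For $s\in\Z$ we \emph{define} $H^{s}(\om;E)$ as the space of
restrictions to $\om$ of elements of $H^{s}(\R^{3};E)$, so that
$H^{0}(\om;E)=L^{2}(\om;E)$. An \emph{operator of order $r$} from $E$ to $F$ is an
expression $\sum_{|\alpha|=r}c_{\alpha}\p^{\alpha}$ with constant linear maps
$c_{\alpha}\colon E\to F$. It may be zero, and it is zero if $r<0$.

\begin{definition}
\label{def:adm}
For $k\in\{0,1,2\}$ let $B_{k}$ be an operator of order $r_{k}\geq1$ from $E_{k}$
to $E_{k+1}$, and let $\Pi$ be a vector space of affine maps $\R^{3}\to E_{0}$.
We call $(B_{0},B_{1},B_{2})$ \emph{admissible with kernel $\Pi$} if
$$0\to\Pi\to C^{\infty}(U;E_{0})\xrightarrow{B_{0}}C^{\infty}(U;E_{1})
\xrightarrow{B_{1}}C^{\infty}(U;E_{2})\xrightarrow{B_{2}}C^{\infty}(U;E_{3})\to0$$
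is exact for every open ball $U\subset\R^{3}$.
\end{definition}

We put $E_{-1}=E_{4}=\{0\}$, $B_{-1}=0$, $B_{3}=0$ and $r_{-1}=r_{3}=1$. The
symbols $\dom B_{k}$, $\ker B_{k}$, $\ran B_{k}$ and $B_{k}^{*}$ refer to the
densely defined, closed realisation with
$$\dom B_{k}=\big\{u\in L^{2}(\om;E_{k}):B_{k}u\in L^{2}(\om;E_{k+1})\big\}.$$
Thus $B_{k}^{*}$ is the closure of the formal adjoint on test fields. We set
\begin{equation}
\label{eq:D}
\calD:=\begin{pmatrix}B_{0}^{*}&0\\B_{1}&B_{2}^{*}\end{pmatrix},\qquad
\harm_{k}:=\ker B_{k}\cap\ker B_{k-1}^{*},
\end{equation}
where $\dom\calD=(\dom B_{0}^{*}\cap\dom B_{1})\times\dom B_{2}^{*}$. In the
notation of \cite{PW} we have $A_{k}=B_{2-k}^{*}$, and $\harm_{1}$ and
$\harm_{2}$ are the spaces of Neumann and Dirichlet fields, respectively.

\begin{theorem}
\label{thm:coh}
Let $(B_{0},B_{1},B_{2})$ be admissible with kernel $\Pi$. Then for
$k\in\{0,\dots,3\}$
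$$\dim(\ker B_{k}/\ran B_{k-1})=\beta_{k}\dim\Pi,\qquad
\ran B_{k-1}=B_{k-1}H^{r_{k-1}}(\om;E_{k-1}).$$
\end{theorem}

The proof is given in Section \ref{sec:global}. In the next section we deduce the
index formula from it.

\begin{theorem}
\label{thm:index}
Let $(B_{0},B_{1},B_{2})$ be admissible with kernel $\Pi$, and let $d:=\dim\Pi$.
\begin{itemize}
\item[\bf(i)]
The spaces $\harm_{0},\harm_{1},\harm_{2},\harm_{3}$ have dimensions $dn$, $dp$,
$d(m-1)$, $0$.
\item[\bf(ii)]
$\calD$ and $\calD^{*}$ are densely defined, closed Fredholm operators with
kernels $\harm_{1}\times\{0\}$ and $\harm_{0}\times\harm_{2}$, and
$$\ind\calD=-\ind\calD^{*}=d\,(p-m-n+1).$$
\item[\bf(iii)]
$\calD$ and $\calD^{*}$ are bounded below on the orthogonal complements of their
kernels, and their domains, with the graph norms, embed compactly into $L^{2}$.
\end{itemize}
\end{theorem}

\section{The Abstract Index Theorem}
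\label{sec:abstract}

We include a proof of the required case of the principle in \cite{BL}; compare
\cite[Section 3]{PW}.

\begin{proposition}
\label{prop:abstract}
Let $B_{k}\colon\dom B_{k}\subset H_{k}\to H_{k+1}$, $k\in\{0,1,2\}$, be densely
defined, closed operators between Hilbert spaces, and let $B_{-1}=0$, $B_{3}=0$.
Suppose that $\ran B_{k-1}$ is a subspace of finite codimension $d_{k}$ in
$\ker B_{k}$ for $k\in\{0,\dots,3\}$. Then, with the notation \eqref{eq:D},
$\dim\harm_{k}=d_{k}$, and
$$\calD\quad\text{and}\quad
\calD^{*}=\begin{pmatrix}B_{0}&B_{1}^{*}\\0&B_{2}\end{pmatrix}$$
are densely defined, closed Fredholm operators with kernels
$\harm_{1}\times\harm_{3}$ and $\harm_{0}\times\harm_{2}$. Both are bounded below
on the orthogonal complements of their kernels.
\end{proposition}

\begin{proof}
The map $B_{k-1}\colon\dom B_{k-1}\to\ker B_{k}$ is bounded for the graph norm,
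and its range $R_{k}$ has finite codimension. By the open mapping theorem $R_{k}$
is closed. With $Q_{k}:=(\ker B_{k})^{\bot}$ we obtain
$$H_{k}=R_{k}\oplus\harm_{k}\oplus Q_{k},\qquad
\dim\harm_{k}=d_{k},\qquad R_{0}=\{0\},\qquad Q_{3}=\{0\}.$$
The restriction $b_{k}\colon\dom B_{k}\cap Q_{k}\subset Q_{k}\to R_{k+1}$ of
$B_{k}$ is densely defined, closed and bijective. Hence $b_{k}$ and $b_{k}^{*}$
have bounded inverses. Since $B_{k}=b_{k}\oplus0$ and
$B_{k}^{*}=b_{k}^{*}\oplus0$, we have, including domains,
\begin{equation}
\label{eq:diag}
\calD=b_{0}^{*}\oplus b_{1}\oplus b_{2}^{*}\oplus0
\end{equation}
as an operator from $R_{1}\oplus Q_{1}\oplus R_{3}\oplus(\harm_{1}\times\harm_{3})$
to $Q_{0}\oplus R_{2}\oplus Q_{2}\oplus(\harm_{0}\times\harm_{2})$. Therefore
$\calD^{*}=b_{0}\oplus b_{1}^{*}\oplus b_{2}\oplus0$, and all assertions can be
read off.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
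Apart from compactness, everything follows from Theorem \ref{thm:coh},
Proposition \ref{prop:abstract} and the values of the Betti numbers in
\eqref{eq:betti} below. By Theorem \ref{thm:coh}, the bounded map
$w\mapsto(B_{k}w)|_{\om}$ takes $H^{r_{k}}(\R^{3};E_{k})$ onto the closed space
$R_{k+1}$. So a bounded sequence $(f_{j})$ in $R_{k+1}$ has a bounded sequence of
preimages $(w_{j})$, and $b_{k}^{-1}f_{j}$ is the orthogonal projection of
$w_{j}|_{\om}$ onto $Q_{k}$. By Rellich's theorem on a ball containing $\om$, the
operator $b_{k}^{-1}$ is compact, and so is its adjoint $(b_{k}^{*})^{-1}$. Now
use \eqref{eq:diag}.
\end{proof}

\section{The Biharmonic and Elasticity Complexes and Their Indices}
\label{sec:complexes}

The operators $\Curl$ and $\Dive$ act on the rows of a matrix, and $\Grad v$ is
the Jacobian of $v$. We write $\sym M$, $\skw M$ and $\dev M$ for the symmetric,
skew-symmetric and trace free parts of $M$, and
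$\CC^{\top}M=\Curl(\Curl M)^{\top}$. The matrix $\spn v$ is defined by
$(\spn v)w=v\times w$; every skew-symmetric matrix is of this form.

\begin{lemma}
\label{lem:smooth}
Each row of the following table is admissible with the indicated kernel, where
$a,b\in\R^{3}$ and $c\in\R$.
$$\begin{array}{c|ccc|c|c}
E_{0},E_{1},E_{2},E_{3}&B_{0}&B_{1}&B_{2}&\Pi&\dim\Pi\\ \hline
\R,\R^{3},\R^{3},\R&-\grad&\curl&-\dive&\{c\}&1\\
\R^{3},\Tb,\Sb,\R&-\devGrad&\symCurl&\dD&\{cx+b\}&4\\
\R,\Sb,\Tb,\R^{3}&\Gg&\Curl&-\Dive&\{a\cdot x+c\}&4\\
\R^{3},\Sb,\Sb,\R^{3}&-\symGrad&\CC^{\top}&-\Dive&\{a\times x+b\}&6
\end{array}$$
\end{lemma}

This is classical, the last row going back to Saint-Venant and Beltrami, and
similar eliminations appear in \cite{PZ1,PZ2}. Theorem \ref{thm:main} needs only
the first two rows.

\begin{proof}
All fields are smooth on a fixed ball, and the signs in the table are immaterial.
The first row is the classical Poincar\'e lemma, which we use freely, also
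row-wise. The following identities are checked in components:
\begin{align}
\label{eq:id1}
\Curl(u\id)&=-\spn\grad u,&\Dive\spn w&=-\curl w,\\
\label{eq:id2}
2\skw\Grad v&=\spn\curl v,&\tr\Curl M&=2\dive\spn^{-1}\skw M,\\
\label{eq:id3}
\Curl\spn w&=(\dive w)\id-(\Grad w)^{\top},&
2\skw\Curl M&=\spn\Dive\big(M^{\top}-(\tr M)\id\big).
\end{align}
Below, $S$ is always symmetric and $T$ is trace free.

\emph{Second row.} By \eqref{eq:id1}, $\symCurl$ annihilates the fields $u\id$,
and $\dD$ annihilates skew-symmetric fields. Since $\Curl\Grad=0$ and
$\Dive\Curl=0$, the row is a complex.
\begin{itemize}
\item
If $\devGrad v=0$, then $\Grad v=u\id$. Applying $\Curl$ shows that $u$ is
constant, so $v\in\Pi$.
\item
If $\symCurl T=0$, then $\Curl T=\spn w$. Applying $\Dive$ gives $\curl w=0$, so
$w=\grad u$. Hence $\Curl(T+u\id)=0$, so $T+u\id=\Grad v$ and $T=\devGrad v$.
\item
If $\dD S=0$, then $\Dive S=\curl w$, that is, $\Dive(S+\spn w)=0$. Hence
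$S+\spn w=\Curl M$ and $S=\symCurl M=\symCurl\dev M$.
\item
Every function has the form $\dive\Dive M=\dD\sym M$.
\end{itemize}

\emph{Third row.} By \eqref{eq:id2}, $\Curl S$ is trace free, so the row is a
complex. Clearly $\Gg u=0$ if and only if $u$ is affine.
\begin{itemize}
\item
If $\Curl S=0$, then $S=\Grad v$ with $\curl v=0$ by \eqref{eq:id2}, so $S=\Gg u$.
\item
If $\Dive T=0$, then $T=\Curl M$, and $\skw M=\spn w$ with $2\dive w=\tr T=0$.
Write $2w=\curl v$. Then $M-\Grad v$ is symmetric, and its $\Curl$ is $T$.
\item
Any vector field $f$ equals $\Dive M$ for some $M$. Choose $w$ with
$2\dive w=\tr M$. Then $M-\Curl\spn w$ is trace free, and its $\Dive$ is $f$.
\end{itemize}

\emph{Fourth row.} Since $\Curl S$ is trace free and divergence free,
\eqref{eq:id3} with $M=(\Curl S)^{\top}$ shows that $\CC^{\top}S$ is symmetric.
Moreover,
$$2\Curl\symGrad v=-\Curl\spn\curl v=(\Grad\curl v)^{\top},$$
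so the row is a complex.
\begin{itemize}
\item
If $\symGrad v=0$, then $\curl v$ is constant by the last formula, and so is
$\Grad v=\frac12\spn\curl v$. Thus $v\in\Pi$.
\item
If $\CC^{\top}S=0$, then $(\Curl S)^{\top}=\Grad w$ with $\dive w=\tr\Curl S=0$.
By \eqref{eq:id3}, $\Curl(S+\spn w)=0$. Hence $S+\spn w=\Grad v$ and
$S=\symGrad v$.
\item
If $\Dive S=0$, then $S=\Curl M$, and $M^{\top}-(\tr M)\id$ is divergence free by
\eqref{eq:id3}. So there are a symmetric $N$ and a vector field $w$ with
$$M^{\top}-(\tr M)\id=\Curl(N+\spn w)=\Curl N+(\dive w)\id-(\Grad w)^{\top}.$$
Taking traces gives $\dive w=-\tr M$. Thus $M=(\Curl N)^{\top}-\Grad w$ and
$S=\CC^{\top}N$.
\item
Any $f$ equals $\Dive S$ for a diagonal $S$ with $\p_{i}S_{ii}=f_{i}$.\qedhere
\end{itemize}
\end{proof}

For the four rows, \eqref{eq:D} gives exactly the operators
$\calD^{\mathsf{Rhm}}$, $\calD^{\mathsf{bih},1}$, $\calD^{\mathsf{bih},2}$ and
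$\calD^{\mathsf{ela}}$ of \cite{PW}. Theorem \ref{thm:index} applies to them with
$d=1,4,4,6$. The second row yields Theorem \ref{thm:main} and
Corollary \ref{cor:main}. The last two rows yield
\cite[Theorems 8.5 and 9.4]{PW}, namely
$$\ind\calD^{\mathsf{bih},2}=4(p-m-n+1),\qquad
\ind\calD^{\mathsf{ela}}=6(p-m-n+1),$$
and Theorem \ref{thm:index} (i) gives all dimensions listed in
\cite[Section 2]{PW}.

\section{The Topological Prerequisites}
\label{sec:top}

We write $\Hs_{k}$ and $\Hs^{k}$ for singular homology and cohomology. The set
$X:=\overline{\om}$ is a compact topological manifold with boundary. Consequently
the inclusion $\om\to X$ is a homotopy equivalence, the homology of $X$ is
finitely generated, $X$ is a retract of an open neighbourhood in $\R^{3}$, and
Alexander duality
$\widetilde{\Hs}^{k}(X;\Z)\cong\widetilde{\Hs}_{2-k}(S^{3}\setminus X;\Z)$ holds;
see \cite[Section 3.3 and Appendix]{Ha}. Since $S^{3}\setminus X$ has $m$
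components,
\begin{equation}
\label{eq:betti}
\beta_{0}=n,\qquad\beta_{1}=p,\qquad\beta_{2}=m-1,\qquad\beta_{3}=0.
\end{equation}

The passage from local to global statements is made by the following standard
theorem. See \cite[Chapter II, Section 3]{We} for fine resolutions, and
\cite[Chapter III, Section 1]{Br} for the agreement of sheaf cohomology and
singular cohomology. Recall that a sheaf is \emph{fine} if it admits partitions
of unity. This is the case for sheaves of modules over the smooth functions.

\begin{theorem}[abstract de Rham theorem]
\label{thm:deRham}
Let $\Pi$ be a finite-dimensional vector space and $\Pi_{X}$ the sheaf of locally
constant $\Pi$-valued functions on $X$. Let
$$0\to\Pi_{X}\to\calF_{0}\to\calF_{1}\to\cdots$$
be a sequence of sheaves of vector spaces on $X$ which is exact on stalks and in
which every $\calF_{k}$ is fine. Then the $k$-th cohomology group of
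$0\to\calF_{0}(X)\to\calF_{1}(X)\to\cdots$ is isomorphic to $\Hs^{k}(X;\Pi)$, and
so has dimension $\beta_{k}\dim\Pi$. A morphism between two such sequences which
is the identity on $\Pi_{X}$ induces isomorphisms of these groups.
\end{theorem}

The next lemma serves only to match our $p$ with that of \cite{PW}. Its
hypothesis is contained in part (A1) of \cite[Assumption 10.3]{PW}.

\begin{lemma}
\label{lem:handles}
Let $\zeta_{1},\dots,\zeta_{q}$ be closed piecewise $C^{1}$-curves in $\om$.
Suppose that for each closed piecewise $C^{1}$-curve $\zeta$ in $\om$ there is
exactly one $\alpha\in\Z^{q}$ such that
$\int_{\zeta}\Phi=\sum_{j}\alpha_{j}\int_{\zeta_{j}}\Phi$ for all curl free
$\Phi\in C^{1}(\om;\R^{3})\cap L^{2}(\om;\R^{3})$. Then $q=\beta_{1}$.
\end{lemma}

\begin{proof}
Let $W$ be an open neighbourhood retracting onto $X$. The restriction
$\Hs^{1}(W;\R)\to\Hs^{1}(\om;\R)$ is onto. By the classical de Rham theorem on
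$W$, every class in $\Hs^{1}(\om;\R)$ is therefore represented by a bounded,
smooth, curl free field. So the integral identities say precisely that
$[\zeta]=\sum_{j}\alpha_{j}[\zeta_{j}]$ in $\Hs_{1}(\om;\R)$. The classes
$[\zeta]$ generate the image of $\Hs_{1}(\om;\Z)$ in $\Hs_{1}(\om;\R)$, a free
abelian group of rank $\beta_{1}$. By existence and uniqueness of $\alpha$, the
$[\zeta_{j}]$ form a basis of this group.
\end{proof}

\section{The Construction of Local Potentials}
\label{sec:local}

In this section and the next, $(B_{0},B_{1},B_{2})$ is admissible with kernel
$\Pi$. We begin with the algebraic step.

\begin{lemma}
\label{lem:homotopy}
For $i,j\in\{1,2,3\}$ and $k\in\{0,\dots,4\}$ there are operators $h^{ij}_{k}$ of
order $2-r_{k-1}$ from $E_{k}$ to $E_{k-1}$ such that
$$B_{k-1}h^{ij}_{k}+h^{ij}_{k+1}B_{k}=\p_{i}\p_{j},\qquad k\in\{0,\dots,3\}.$$
\end{lemma}

\begin{proof}
Let $\mathsf{P}_{\ell}(E)$ be the space of homogeneous $E$-valued polynomials of
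degree $\ell$, which is $\{0\}$ for $\ell<0$. Restriction to
$\mathsf{P}_{\ell}(E)$ is a bijection from the operators of order $\ell$ from $E$
to $F$ onto the linear maps $\mathsf{P}_{\ell}(E)\to F$.

Fix $i,j$ and put $h_{0}:=0$. Suppose that $h_{0},\dots,h_{k}$ satisfy the
identity in degrees below $k$, and consider the operator
$L:=\p_{i}\p_{j}-B_{k-1}h_{k}$ of order $2$. Let $q\in\mathsf{P}_{2}(E_{k})$ with
$B_{k}q=0$. If $k=0$, then $q$ is affine, so $Lq=0$. If $k\geq1$, then
$q=B_{k-1}v$ with a smooth $v$ on a ball, and the constant $Lq$ equals
$$B_{k-1}(\p_{i}\p_{j}-h_{k}B_{k-1})v=B_{k-1}B_{k-2}h_{k-1}v=0.$$
Hence $L\colon\mathsf{P}_{2}(E_{k})\to E_{k}$ vanishes on the kernel of
$B_{k}\colon\mathsf{P}_{2}(E_{k})\to\mathsf{P}_{2-r_{k}}(E_{k+1})$. It therefore
factors as $h_{k+1}B_{k}$ with a linear map
$h_{k+1}\colon\mathsf{P}_{2-r_{k}}(E_{k+1})\to E_{k}$. By the first paragraph,
$h_{k+1}$ is an operator of order $2-r_{k}$, and $L=h_{k+1}B_{k}$ as operators.
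\end{proof}

The analytic step concerns scalar functions only. For a nonempty open convex cone
$C\subset\R^{3}$ with vertex $0$ and for $\eps>0$, we put
$C_{\eps}:=\{z\in C:|z|<\eps\}$.

\begin{lemma}
\label{lem:kernel}
There are $\eta\in C_{c}^{\infty}(C_{\eps})$ and finite signed measures $K_{ij}$
with compact support in $C_{\eps}\cup\{0\}$ such that
$$\sum_{i,j=1}^{3}\p_{i}\p_{j}K_{ij}=\delta-\eta$$
and convolution with $K_{ij}$ maps $H^{s}(\R^{3})$ into $H^{s+2}(\R^{3})$ for
every $s$.
\end{lemma}

\begin{proof}
Choose $\rho\in C_{c}^{\infty}(C_{\eps/2})$ with $\int\rho=1$, and define measures
$K_{j}$ by
$$\langle K_{j},\phi\rangle:=\int_{0}^{1}\!\int_{\R^{3}}z_{j}\rho(z)\phi(tz)\,dz\,dt.$$
They are supported in the compact set
$[0,1]\cdot\supp\rho\subset C_{\eps/2}\cup\{0\}$. Since
$\sum_{j}z_{j}(\p_{j}\phi)(tz)=\frac{d}{dt}\phi(tz)$, we have
$\sum_{j}\p_{j}K_{j}=\delta-\rho$. The Fourier transform of $z_{j}\rho$ decays
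rapidly, so
\begin{equation}
\label{eq:estimate}
|\widehat{K_{j}}(\xi)|=\Big|\int_{0}^{1}\widehat{z_{j}\rho}(t\xi)\,dt\Big|
\leq\int_{0}^{1}\frac{c\,dt}{(1+t|\xi|)^{2}}=\frac{c}{1+|\xi|}.
\end{equation}
Thus convolution with $K_{j}$ gains one derivative. Take $K_{ij}:=K_{i}*K_{j}$ and
$\eta:=2\rho-\rho*\rho$, so that $\delta-\eta=(\delta-\rho)*(\delta-\rho)$. The
supports are as stated because $C_{\eps/2}+C_{\eps/2}\subset C_{\eps}$.
\end{proof}

The two lemmas combine to a Poincar\'e lemma which holds up to the boundary.

\begin{proposition}
\label{prop:local}
Let $U$ be an open ball centred at $x\in\overline{\om}$, let $k\in\{0,\dots,3\}$
and $s\in\Z$, and let $w\in H^{s}(\R^{3};E_{k})$ satisfy $B_{k}w=0$ in $\om\cap U$.
Then there is an open ball $U'\subset U$ centred at $x$ such that, in $\om\cap U'$,
\begin{itemize}
\item[\bf(i)]
$w$ agrees with an element of $\Pi$, if $k=0$;
\item[\bf(ii)]
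$w=B_{k-1}v$ for some $v\in H^{s+r_{k-1}}(\R^{3};E_{k-1})$, if $k\geq1$.
\end{itemize}
\end{proposition}

\begin{proof}
There are a cone $C$ and $\eps>0$, smaller than the radius of $U$, such that
\begin{equation}
\label{eq:cone}
y-C_{\eps}\subset\om\cap U\qquad
\text{for all }y\in\overline{\om}\text{ with }|y-x|<\eps.
\end{equation}
Indeed, for $x\in\om$ any cone will do. If $\om$ is given near $x$ by
$y_{3}>g(y_{1},y_{2})$, where $g$ has Lipschitz constant $\lambda$, take
$C=\{z:z_{3}<-\lambda|(z_{1},z_{2})|\}$.

With Lemmas \ref{lem:homotopy} and \ref{lem:kernel} define
$P_{k}u:=\sum_{i,j}h^{ij}_{k}(K_{ij}*u)$. Then $P_{k}$ maps $H^{s}$ into
$H^{s+r_{k-1}}$. As convolutions commute with derivatives, on $\R^{3}$ we have
\begin{equation}
\label{eq:homotopy}
w=\eta*w+B_{k-1}P_{k}w+P_{k+1}f,\qquad f:=B_{k}w.
\end{equation}
The support of $f$ does not meet $\om\cap U$, and
$\supp(K*f)\subset\supp K+\supp f$ for compactly supported $K$. Hence
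\eqref{eq:cone} has two consequences. First, no $y\in\om$ with $|y-x|<\eps$ lies
in $\supp P_{k+1}f$. Secondly, $x\notin\supp(\eta*f)$, because
$\supp\eta\subset C_{\eps}$. So $B_{k}(\eta*w)=\eta*f$ vanishes on a \emph{whole}
ball $U''$ centred at $x$, which we take of radius less than $\eps$.

The field $\eta*w$ is smooth, so Definition \ref{def:adm} applies on $U''$. Let
$U'$ be a smaller concentric ball. If $k=0$, then $\eta*w$ agrees on $U''$ with an
element of $\Pi$, and \eqref{eq:homotopy} gives (i). If $k\geq1$, then, after
cutting off a potential, $\eta*w=B_{k-1}v_{0}$ on $U'$ with
$v_{0}\in C_{c}^{\infty}(\R^{3};E_{k-1})$. Now \eqref{eq:homotopy} gives (ii) with
$v:=v_{0}+P_{k}w$.
\end{proof}

\section{The Computation of the Cohomology Groups}
\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
For $s\in\Z$ and a relatively open set $V\subset X=\overline{\om}$, let
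$\calF^{s}_{k}(V)$ be the space of $E_{k}$-valued distributions $u$ on $V\cap\om$
with the following property: each $x\in V$ is the centre of an open ball $U$ such
that $U\cap X\subset V$ and $u$ agrees in $U\cap\om$ with an element of
$H^{s}(\R^{3};E_{k})$. This condition is local and is preserved under
multiplication by smooth functions on $\R^{3}$. Hence $\calF^{s}_{k}$ is a fine
sheaf on $X$. Since $X$ is compact, a finite partition of unity shows that
$\calF^{s}_{k}(X)=H^{s}(\om;E_{k})$.

For integers $s_{0},\dots,s_{3}$ with $s_{\ell+1}=s_{\ell}-r_{\ell}$ consider the
complex of sheaves
\begin{equation}
\label{eq:resolution}
0\to\Pi_{X}\to\calF^{s_{0}}_{0}\xrightarrow{B_{0}}\calF^{s_{1}}_{1}
\xrightarrow{B_{1}}\calF^{s_{2}}_{2}\xrightarrow{B_{2}}\calF^{s_{3}}_{3}\to0,
\end{equation}
where the first map regards an element of $\Pi$ locally as a field on $\om$. This
map is injective on stalks, since every ball centred in $X$ meets $\om$ in a
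nonempty open set, on which no nonzero affine map vanishes. Exactness on stalks at
all other places is Proposition \ref{prop:local}. So Theorem \ref{thm:deRham}
applies.

Fix $k$ and choose the exponents so that $s_{k}=0$. We obtain
\begin{equation}
\label{eq:dim}
\dim\big(\ker B_{k}\big/B_{k-1}H^{r_{k-1}}(\om;E_{k-1})\big)=\beta_{k}\dim\Pi.
\end{equation}
The denominator is contained in $\ran B_{k-1}$, and it remains to prove the
reverse inclusion for $k\geq1$. Lowering all exponents by $r_{k-1}$ gives a second
sequence of the form \eqref{eq:resolution}. It contains the first, and its global
sections in degree $k-1$ are $L^{2}(\om;E_{k-1})$. Hence any $f\in\ran B_{k-1}$
has zero class in the cohomology of the second sequence. By
Theorem \ref{thm:deRham} the inclusion is an isomorphism in cohomology, so the
class of $f$ in the quotient \eqref{eq:dim} is zero as well.
\end{proof}

\section{Conclusion}

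The factors $1,4,4,6$ in the index formulas have a common origin: each complex
resolves a constant sheaf $\Pi_{X}$ on $\overline{\om}$, and so
$\ind\calD=-\chi(\om)\dim\Pi$, where $\chi$ is the Euler characteristic. In
particular, the pattern observed in \cite[Remark 2.1]{PW} holds for every
admissible complex, and an example as requested in \cite[Problem 2.2]{PW} would
have to lie outside this class.

We have not revisited the explicit bases and the variable coefficients treated in
\cite{PW}, nor the statements made there for boundaries rougher than strong
Lipschitz. None of these enters Theorem \ref{thm:main}.

\end{document}
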